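\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\bQ{\mathbb Q}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\cD{\mathcal D}
\newcommand\cO{\mathcal O}
\newcommand\eps{\epsilon}
\newcommand\ind{^{\rm ind}}
\newcommand\End{\operatorname{End}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\SU{\operatorname{SU}}

\title{Compact families of indecomposable abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  For every $g\ge16$ we find the largest dimension of a compact
  subvariety in the moduli space of indecomposable principally
  polarized complex abelian varieties of dimension $g$. It is
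  $\lfloor n^2/4\rfloor$ with $n=\lfloor g/2\rfloor$, the same as for
  the whole of $A_g$. The extremal families are explicit Hecke
  translates of unitary Shimura varieties for the field
  $\bQ(\zeta_5)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The largest dimension of a compact subvariety is a classical measure
of how far a moduli space is from being affine. For the moduli space
$M_g$ of smooth curves it is at most $g-2$ by a theorem of Diaz
\cite{Dia84}, which Looijenga \cite{Loo95} later deduced from the
vanishing of tautological classes in degrees above $g-2$. For the
moduli space $A_g$ of principally polarized abelian varieties, van der
Geer \cite{vdG99} obtained the bound $g(g-1)/2$ from the tautological
ring, and Keel and Sadun \cite{KS03} showed that over $\bC$ it is not
attained for $g\ge3$. The exact answer for $A_g$ was found by
Grushevsky, Mondello, Salvati Manni and Tsimerman \cite{GMST}. It is
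$g-1$ for $g\le15$, and for $g\ge16$ it is
\begin{displaymath}
  d(g)=\left\lfloor \tfrac14\lfloor g/2\rfloor^2\right\rfloor .
\end{displaymath}

In \cite{GMST} the same problem is taken up for the open set
$A_g\ind\subset A_g$ of indecomposable abelian varieties, those which
are not products as polarized varieties. This set contains the
Jacobians of all smooth curves, and for $g=2,3$ it consists of them;
see \cite{GR26} for recent constructions of compact curves when $g=3$.
Its complement in the Satake compactification has codimension $g-1$,
so hyperplane sections give compact subvarieties of dimension $g-2$,
the number in Diaz's theorem. To my knowledge this was the best lower
bound available, leaving a gap between a linear and a quadratic
function of $g$. The difficulty is that the product locus has
codimension only $g-1$, and that the large compact Shimura varieties
have dense sets of points which are isogenous to products.

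Below, we close this gap for all $g\ge16$: by Theorem~\ref{thm:main}
the answer for $A_g\ind$ is $d(g)$. In particular, Diaz's bound does
not extend from Jacobians to indecomposable abelian varieties. We
start with one of the families of Shimura \cite{Shi63}, of the unitary
type that is extremal in \cite{GMST}, and find a single isogeny which
makes all of its members indecomposable. For $g\le15$, and for
subvarieties through a very general point, the answer is $g-2$ or
$g-1$, and the present method does not decide between the two.
The ground field is $\bC$.

\section{Products and projectors}
\label{sec:projectors}

By a polarized Hodge structure we mean a triple $(V,\psi,J)$, where
$V$ is a finite-dimensional $\bQ$-vector space, $\psi$ is an
alternating form on it, and $J$ is a complex structure on $V_\bR$ such
that $\psi(x,Jy)$ is symmetric and positive definite. We denote by
$R(J)$ the algebra of endomorphisms of $V$ commuting with $J$.

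For fixed $(V,\psi)$ of dimension $2g$, all such $J$ form the Siegel
space. Its complex structure comes from the map
$J\mapsto\ker(J+i)\subset V_\bC$ to the Grassmannian. A lattice
$\Lambda\subset V$ on which $\psi$ is unimodular defines principally
polarized abelian varieties $(V_\bR/\Lambda,J)$, and $A_g$ is the
quotient of the Siegel space by $\operatorname{Sp}(\Lambda)$.

\begin{definition}
  A \emph{projector} of $(V,\psi,J)$ is an element $\eps\in R(J)$ such
  that $\eps^2=\eps$ and $\psi(\eps x,y)=\psi(x,\eps y)$ for all $x,y$.
\end{definition}

A projector is an orthogonal projection for the inner product
$\psi(x,Jy)$, and the notion does not change when $\psi$ is multiplied
by a positive rational number. If $(V_\bR/\Lambda,J)$ is a product of
two polarized abelian varieties of positive dimension, then the
projection to a factor is a projector $\eps\ne0,1$ preserving
$\Lambda$. So our task is to exclude such projectors.

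The following lemma is a form of the well-known uniqueness of the
decomposition into indecomposable factors, cf. \cite[Sec.~3]{CG72}.
We need it for polarizations which may not be principal, and include a
proof.

\begin{lemma}\label{lem:commute}
  Let $M\subset V$ be a lattice and let $\zeta\in R(J)$ be an element
  which preserves $M$ and $\psi$ and satisfies
  $1+\zeta+\dots+\zeta^4=0$. Then every projector preserving $M$
  commutes with $\zeta$.
\end{lemma}
\begin{proof}
  Let $\eps,\eta$ be two projectors preserving $M$. The operator
  $T=\eps\eta\eps$ is self-adjoint, with eigenvalues in $[0,1]$. Its
  characteristic polynomial is integral, so the product of its nonzero
  eigenvalues is an integer. Hence they all equal $1$, and $T^2=T$.
  For $S=(1-\eps)\eta\eps$ we get $S^*S=T-T^2=0$. Thus $\eta\eps=T$,
  and taking adjoints gives $\eps\eta=\eta\eps$.

  It follows that the projectors preserving $M$ form a finite Boolean
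  algebra. Let $\eps_1,\dotsc,\eps_r$ be its minimal nonzero elements,
  so that $V=\bigoplus\eps_mV$. Conjugation by $\zeta$ permutes them.
  Suppose that it moves $\eps_m$. Since $\zeta^5=1$, the subspaces
  $\zeta^j\eps_mV$, $0\le j\le4$, are five distinct summands. Then
  $\sum_j\zeta^jx\ne0$ for $0\ne x\in\eps_mV$, a contradiction. So
  $\zeta$ commutes with each $\eps_m$, and therefore with their sums.
\end{proof}

\section{Abelian varieties with an automorphism of order $5$}
\label{sec:family}

\subsection{The family}
\label{sec:the-family}

Let $\zeta$ be a primitive fifth root of unity, $K=\bQ(\zeta)$ and
$\cO=\bZ[\zeta]$. For $j=1,2$ let $\sigma_j\colon K\to\bC$ be the
embedding $\zeta\mapsto e^{2\pi ij/5}$. Put
\begin{displaymath}
  u=\zeta+\zeta^{-1},\qquad \delta=\tfrac15(\zeta-\zeta^{-1}).
\end{displaymath}
Then $u$ is a unit with $\sigma_1(u)>0>\sigma_2(u)$. The element
$\delta$ generates the inverse different $(1-\zeta)^{-3}\cO$, and
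$\sigma_j(\delta)=i\delta_j$ with $\delta_j>0$.

Fix $n\ge2$ and write $q=\lfloor n/2\rfloor$, $p=n-q$, so that
$pq=\lfloor n^2/4\rfloor$. Let $\mu$ be one of the two totally
positive numbers
\begin{displaymath}
  \mu=1\qquad\text{or}\qquad \mu=2-u=(1-\zeta)(1-\zeta^{-1}).
\end{displaymath}
They will be used for $g=2n$ and for $g=2n+1$ respectively. On $V=K^n$
consider the hermitian form $h$ and the alternating form $\psi$ given
by
\begin{displaymath}
  h(x,y)=\mu x_1\bar y_1+\sum_{m=2}^p x_m\bar y_m
  +u\sum_{m=p+1}^n x_m\bar y_m,
  \qquad
  \psi(x,y)=\Tr_{K/\bQ}\big(\delta\, h(x,y)\big).
\end{displaymath}
Multiplication by $\zeta$ preserves $\psi$ and the lattice $M=\cO^n$.
The $\psi$-dual of $M$ is $\mu^{-1}\cO\oplus\cO^{n-1}$. So the
discriminant group of $(M,\psi)$ has order $1$ for $\mu=1$ and order
$25$ for $\mu=2-u$.

One has $V_\bR=V_1\oplus V_2$ with $V_j=V\otimes_{K,\sigma_j}\bC$. The
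induced hermitian form $h_1$ on $V_1$ is positive definite, and $h_2$
on $V_2$ has signature $(p,q)$. Let $\cD$ be the set of negative
definite $q$-dimensional subspaces $N\subset V_2$. It is a connected
open subset of a Grassmannian, of dimension $pq$. For $N\in\cD$ define
\begin{displaymath}
  J_N=i\ \text{ on }V_1\oplus N^\perp,\qquad J_N=-i\ \text{ on }N.
\end{displaymath}
This complex structure preserves $\psi$ and commutes with $K$. For
$x=v+v_++v_-$ in $V_1\oplus N^\perp\oplus N$ one has
\begin{displaymath}
  \psi(x,J_Nx)=2\delta_1h_1(v,v)
  +2\delta_2\big(h_2(v_+,v_+)-h_2(v_-,v_-)\big).
\end{displaymath}
So $(V,\psi,J_N)$ is a polarized Hodge structure, and
$K\subset R(J_N)$.

\begin{lemma}\label{lem:compact}
  Let $(U,\psi_U,J_U)$ be a fixed polarized Hodge structure, possibly
  zero, and let $r\in\bQ_{>0}$. Suppose that $r\psi\oplus\psi_U$ is
  unimodular on a lattice $\Lambda'\subset V\oplus U$ of rank $2g$.
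  Then the abelian varieties
  $\big((V\oplus U)_\bR/\Lambda',J_N\oplus J_U\big)$, $N\in\cD$, form
  an irreducible projective subvariety of $A_g$ of dimension $pq$.
\end{lemma}
\begin{proof}
  Write $V_\bC=V_1\oplus\overline V_1\oplus V_2\oplus\overline V_2$
  and identify $\overline V_2$ with the dual of $V_2$ by $h_2$. Then
  $\ker(J_N+i)$ is the sum of $\overline V_1$, $N$ and the annihilator
  of $N$. So $N\mapsto J_N\oplus J_U$ is an injective holomorphic map
  to the Siegel space, and the induced map $\cD\to A_g$ has countable
  fibers.

  Consider $G=\SU(V,h)$ as a semisimple group over $\bQ$, acting
  trivially on $U$. The group $G(\bR)=\SU(n)\times\SU(p,q)$ is
  transitive on $\cD$, and our map is invariant under the stabilizer
  $\Gamma\subset G(\bQ)$ of $\Lambda'$. By Godement's criterion
  \cite{BHC62,MT62}, an arithmetic subgroup of a semisimple group is
  cocompact if the group has no rational unipotent elements other than
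  $1$. This holds here because $G(\bQ)$ embeds into the compact group
  $\SU(n)$. Thus $\Gamma\backslash\cD$ is compact. By Remmert's
  theorem its image is a compact irreducible analytic subset of $A_g$,
  of dimension $pq$. Since $A_g$ is quasiprojective, the image is
  projective by Chow's theorem.
\end{proof}

\subsection{Endomorphisms}
\label{sec:endomorphisms}

The algebra $R(J_N)$ is larger than $K$ on a dense subset of $\cD$,
and $K$ need not be central in it. However, the fact that $J_N=i$ on
all of $V_1$ imposes two restrictions which hold at every point.

\begin{lemma}\label{lem:antilinear}
  If $f\in R(J_N)$ satisfies $f\zeta=\zeta^{-1}f$, then $f=0$.
\end{lemma}
\begin{proof}
  We have $f(ax)=\bar af(x)$ for $a\in K$. So $f$ preserves $V_1$ and
  $V_2$, the eigenspaces of $u$, and it is $\bC$-antilinear on $V_1$.
  It is also $\bC$-linear there, since it commutes with $J_N$. Hence
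  it vanishes on $V_1$. The projection $V\to V_1$ is injective and
  commutes with $f$, so $f=0$.
\end{proof}

\begin{lemma}\label{lem:elliptic}
  Let $E$ be an elliptic curve without complex multiplication and
  $U=H_1(E,\bQ)$. Then all morphisms of Hodge structures
  $U\to(V,J_N)$ and $(V,J_N)\to U$ are zero.
\end{lemma}
\begin{proof}
  Taking adjoints, it is enough to show that the $K$-vector space $H$
  of morphisms $U\to V$ is zero. Since $U$ is simple with
  endomorphism algebra $\bQ$, the evaluation map $H\otimes_\bQ U\to V$
  is injective. It is $K$-linear, so it embeds
  $H_1\otimes_\bR U_\bR$ into $V_1$, where
  $H_1=H\otimes_{K,\sigma_1}\bC$. On this subspace $J_N$ equals both
  $1\otimes J_U$ and $i\otimes1$. But $x\otimes J_Uy\ne ix\otimes y$
  for nonzero $x,y$, because $x$ and $ix$ are linearly independent
  over $\bR$. Therefore $H_1=0$ and $H=0$.
\end{proof}

\section{The isogeny}
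\label{sec:isogeny}

The family defined by the lattice $M$ contains products. For example,
if $N$ is spanned by the last $q$ coordinate vectors then
$(V_\bR/M,J_N)$ is a product of $n$ polarized abelian surfaces. In
this section we replace $M$ by a sublattice, independent of $N$, for
which this never happens.

\subsection{A Lagrangian subspace}
\label{sec:lagrangian}

Fix a prime $\ell\equiv1\pmod5$, for example $\ell=11$, and a
primitive fifth root of unity $\omega\in\bF_\ell$. Then
\begin{displaymath}
  W=M/\ell M=W_1\oplus W_2\oplus W_3\oplus W_4,
\end{displaymath}
where the $W_s$ are the eigenspaces of $\zeta$ with the eigenvalues
$\omega,\omega^2,\omega^{-1},\omega^{-2}$, in this order. Each of them
has dimension $n$. The form $\psi$ is nondegenerate on $W$ and
$\zeta$-invariant. So it pairs $W_1$ perfectly with $W_3$ and $W_2$
with $W_4$, and all the other pairings are zero.

Let $k$ be the field with $\ell^n$ elements. Identify $W_1$ and $W_2$
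with $k$ as $\bF_\ell$-vector spaces in any way, and then identify
their duals $W_3$ and $W_4$ with $k$ by the trace form. We get $W=k^4$
and
\begin{displaymath}
  \psi(x,y)=\Tr_{k/\bF_\ell}(x_1y_3-x_3y_1+x_2y_4-x_4y_2).
\end{displaymath}
Choose $\theta$ such that $k=\bF_\ell[\theta]$. Since $n\ge2$, one has
$\theta\ne0$. An $\bF_\ell$-linear endomorphism of $k$ commuting with
multiplication by $\theta$ is $k$-linear, so it is multiplication by
an element of $k$.

\begin{definition}\label{def:lattice}
  Let $\Lambda\subset M$ be the preimage of the subspace
  \begin{displaymath}
    P=\{(x,\ y,\ x+y,\ x+\theta y) \mid x,y\in k\}\subset W.
  \end{displaymath}
\end{definition}

The subspace $P$ is the graph of a symmetric matrix, so it is
Lagrangian. Hence $\psi/\ell$ is integral on $\Lambda$. Since
$\Lambda$ has rank $4n$ and index $\ell^{2n}$ in $M$, the Gram
determinants of $(\Lambda,\psi/\ell)$ and $(M,\psi)$ are equal.
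Denoting by $\Lambda^*$ the dual of $\Lambda$ for $\psi/\ell$, we get
\begin{equation}\label{eq:discriminant}
  [\Lambda^*:\Lambda]=1\ \text{ for }\mu=1,\qquad
  [\Lambda^*:\Lambda]=25\ \text{ for }\mu=2-u.
\end{equation}

\begin{remark}
  The space $P$ with its four coordinate projections is one of the
  standard indecomposable objects in the four subspace problem of
  Gelfand and Ponomarev \cite{GP72}. Their classification is not used
  below.
\end{remark}

\subsection{Projectors}
\label{sec:no-projectors}

\begin{theorem}\label{thm:no-projectors}
  For every $N\in\cD$, the only projectors of $(V,\psi,J_N)$
  preserving $\Lambda$ are $0$ and $1$.
\end{theorem}
\begin{proof}
  Let $\eps$ be such a projector. By Lemma~\ref{lem:preserves} below
  it also preserves $M$. So by Lemma~\ref{lem:commute} it commutes
  with $\zeta$. Its reduction modulo $\ell$ then preserves each $W_s$,
  and is given by four maps $\phi_s\in\End_{\bF_\ell}(k)$. It also
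  preserves $P$, which means that
  \begin{displaymath}
    \phi_3(x+y)=\phi_1(x)+\phi_2(y),\qquad
    \phi_4(x+\theta y)=\phi_1(x)+\theta\phi_2(y)
  \end{displaymath}
  for all $x,y\in k$. Setting $y=0$ and then $x=0$, we see that all
  the $\phi_s$ are equal to a single map $\phi$, which commutes with
  $\theta$. So $\phi$ is an idempotent of the field $k$, that is, $0$
  or $1$.

  Replacing $\eps$ by $1-\eps$ if necessary, we can assume that
  $\phi=0$. Then $\eps M\subset\ell M$, so
  $\eps M=\eps^mM\subset\ell^mM$ for all $m\ge1$, and $\eps=0$.
\end{proof}

For the next two lemmas fix $N\in\cD$, and let
$\overline R\subset\End_{\bF_\ell}(W)$ be the image of the ring
$\{f\in R(J_N)\mid fM\subset M\}$. It contains the projections $e_s$
to the summands $W_s$, since they are polynomials in $\zeta$. For an
endomorphism $F$ of $W$ we denote its blocks by
$F_{st}\colon W_t\to W_s$.

\begin{lemma}\label{lem:blocks}
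  Every $F\in\overline R$ has $F_{13}=F_{31}=F_{24}=F_{42}=0$.
\end{lemma}
\begin{proof}
  Lift $F$ to $f\in R(J_N)$ preserving $M$ and put
  $f'=\sum_{j=0}^4\zeta^jf\zeta^j$. Then $\zeta f'\zeta=f'$, so $f'=0$
  by Lemma~\ref{lem:antilinear}. For the four pairs $(s,t)$ in the
  statement, the eigenvalues of $\zeta$ on $W_s$ and $W_t$ are inverse
  to each other. So the $(s,t)$-block of the reduction of $f'$ is
  $5F_{st}$, and $\ell\ne5$.
\end{proof}

\begin{lemma}\label{lem:preserves}
  If $f\in R(J_N)$ preserves $\Lambda$, then it preserves $M$.
\end{lemma}
\begin{proof}
  From $\ell M\subset\Lambda\subset M$ we get
  $\ell f(M)\subset\Lambda$ and $\ell f(\Lambda)\subset\ell M$. So
  $\ell f$ reduces to an element $F\in\overline R$ with $F(W)\subset P$
  and $F(P)=0$. We have to show that $F=0$.

  The map $(x_1,x_2,x_3,x_4)\mapsto
  (x_3-x_1-x_2,\ x_4-x_1-\theta x_2)$ identifies $W/P$ with $k^2$.
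  Therefore
  \begin{displaymath}
    F=
    \begin{pmatrix} 1&0\\ 0&1\\ 1&1\\ 1&\theta \end{pmatrix}
    \begin{pmatrix} a&b\\ c&d \end{pmatrix}
    \begin{pmatrix} -1&-1&1&0\\ -1&-\theta&0&1 \end{pmatrix}
  \end{displaymath}
  for some $a,b,c,d\in\End_{\bF_\ell}(k)$. The four blocks of
  Lemma~\ref{lem:blocks} are
  \begin{eqnarray*}
    &&F_{13}=a,\qquad F_{31}=-(a+b+c+d),\\
    &&F_{24}=d,\qquad F_{42}=-(a+b\theta+\theta c+\theta d\theta).
  \end{eqnarray*}
  Their vanishing gives $a=d=0$, $c=-b$ and $b\theta=\theta b$. In
  particular $b\in k$, and
  \begin{displaymath}
    F_{12}=-(a+b\theta)=-b\theta,\qquad F_{23}=c=-b.
  \end{displaymath}
  Now apply Lemma~\ref{lem:blocks} again, to
  $Fe_2F\in\overline R$. Its $(1,3)$-block is
  $F_{12}F_{23}=\theta b^2$. Since $k$ is a field and $\theta\ne0$, we
  get $b=0$. Thus $F=0$.
\end{proof}

\section{Compact subvarieties of $A_g\ind$}
\label{sec:subvarieties}

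\subsection{Even $g$}
\label{sec:even}

\begin{theorem}\label{thm:even}
  For $n\ge2$, the space $A_{2n}\ind$ contains a projective subvariety
  of dimension $\lfloor n^2/4\rfloor$.
\end{theorem}
\begin{proof}
  Take $\mu=1$. By \eqref{eq:discriminant} the form $\psi/\ell$ is
  unimodular on $\Lambda$. By Lemma~\ref{lem:compact} with $U=0$, the
  varieties $(V_\bR/\Lambda,J_N)$ form a projective subvariety of
  $A_{2n}$ of dimension $pq=\lfloor n^2/4\rfloor$. By
  Theorem~\ref{thm:no-projectors} all of them are indecomposable.
\end{proof}

\subsection{Odd $g$}
\label{sec:odd}

Here we attach a fixed elliptic curve by the usual gluing of lattices
along their discriminant groups.

\begin{theorem}\label{thm:odd}
  For $n\ge2$, the space $A_{2n+1}\ind$ contains a projective
  subvariety of dimension $\lfloor n^2/4\rfloor$.
\end{theorem}
\begin{proof}
  Take $\mu=2-u$. Let $E$ be an elliptic curve without complex
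  multiplication, $L=H_1(E,\bZ)$ and $U=L\otimes\bQ$. Let $\psi_U$ be
  five times the principal polarization, so that the dual lattice is
  $L^*=\frac15L$.

  The groups $\Lambda^*/\Lambda$ and $L^*/L$ have order $25$ and carry
  nondegenerate alternating forms with values in $\bQ/\bZ$. So both
  are symplectic planes over $\bF_5$, and there is an isomorphism
  between them which changes the sign of the form. Let
  $\Lambda'\subset\Lambda^*\oplus L^*$ be the preimage of its graph.
  The form $(\psi/\ell)\oplus\psi_U$ is integral on $\Lambda'$. It is
  unimodular, because the sublattice $\Lambda\oplus L$ has index $25$
  and Gram determinant $25^2$. By construction,
  $\Lambda'\cap V=\Lambda$ and the projection of $\Lambda'$ to $V$ is
  $\Lambda^*$.

  Lemma~\ref{lem:compact} gives a projective subvariety of $A_{2n+1}$
  of dimension $pq$. To see that it lies in $A_{2n+1}\ind$, let
  $N\in\cD$ and let $\eps'$ be a projector of $V\oplus U$ preserving
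  $\Lambda'$. By Lemma~\ref{lem:elliptic} one has
  $\eps'=\eps\oplus\eps_U$, and $\eps_U$ is $0$ or $1$. Replacing
  $\eps'$ by $1-\eps'$ if necessary, assume that $\eps_U=0$. The
  projector $\eps$ preserves $\Lambda'\cap V=\Lambda$, so it is $0$ or
  $1$ by Theorem~\ref{thm:no-projectors}. If $\eps=1$ then
  $\eps'\Lambda'=\Lambda^*$, which is not contained in $\Lambda'$.
  Hence $\eps'=0$.
\end{proof}

\subsection{The maximal dimension}
\label{sec:maximal}

\begin{theorem}\label{thm:main}
  For $g\ge16$, the largest dimension of a compact subvariety of
  $A_g\ind$ is
  \begin{displaymath}
    d(g)=
    \begin{cases}
      \lfloor g^2/16\rfloor &\text{if $g$ is even,}\\
      \lfloor (g-1)^2/16\rfloor &\text{if $g$ is odd.}
    \end{cases}
  \end{displaymath}
\end{theorem}
\begin{proof}
  By \cite[Thm.~B]{GMST}, for $g\ge16$ every compact subvariety of
  $A_g$ has dimension at most $d(g)$. Theorems~\ref{thm:even} and
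  \ref{thm:odd} with $n=\lfloor g/2\rfloor$ give a compact subvariety
  of $A_g\ind$ of this dimension.
\end{proof}

\begin{remark}
  For $g\ge16$ these subvarieties have dimension at least $g-1$, the
  codimension of $A_1\times A_{g-1}$, and yet they are disjoint from
  it. They are also very special from the point of view of the
  tautological ring. The summand $V_1$, together with the curve $E$
  for odd $g$, contributes a flat summand of rank $g-n$ to the Hodge
  bundle. So the classes $\lambda_m$ with $m>n$ vanish in the rational
  cohomology of $\Gamma\backslash\cD$.
\end{remark}

\end{document}
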